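\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,natbib,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\P}{\operatorname{\mathbf{P}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Size of the last level of growing random trees]{Size of the Last Level of Binary Search Trees\\ and Preferential Attachment Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number $L_n$ of vertices of maximal depth in a linear preferential attachment tree with $n$ vertices, a family that contains the binary search tree and the random recursive tree. We identify a constant $\rho>1$ such that the tail of $L_n$ decays at the exact exponential rate $\log\rho$, and such that $\limsup L_n/\log\log n=1/\log\rho$ almost surely. For the binary search tree, this determines the growth of the fringe, which was left open by Roberts (2010).
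\end{abstract}

\maketitle

\section{Introduction}

A linear preferential attachment tree is a sequence $(\T_n,n\geq1)$ of random rooted trees, which depends on a parameter
\[
 \chi\in\{-\tfrac12,-\tfrac13,-\tfrac14,\ldots\}\cup[0,\infty).
\]
The tree $\T_1$ is reduced to its root. To obtain $\T_{n+1}$, one gives a new child to a vertex $u$ of $\T_n$, chosen with probability proportional to $1+\chi d(u)$, where $d(u)$ is the current number of children of $u$. For $\chi=-1/2$, this is the tree of internal nodes of the \emph{random binary search tree}. The values $\chi=-1/d$, $\chi=0$ and $\chi=1$ give the $d$-ary increasing tree, the \emph{random recursive tree} and the plane-oriented recursive tree, see \citet{BFS}. We write $|u|$ for the depth of $u$, and we set
\[
 H_n=\max_{u\in\T_n}|u|\qquad\text{and}\qquad L_n=\#\{u\in\T_n:|u|=H_n\}.
\]

The height $H_n$ is well understood. Its first order was found by \citet{Dev} for the binary search tree and by \citet{Pit} for recursive trees. For the binary search tree, \citet{Reed} obtained the $\log\log n$ correction, \citet{Reed} and \citet{Drm03} proved that the variance is bounded, and \citet{Cor} described the oscillations of the law. We refer to \citet{Drm09}, \citet{AF} and \citet{PS} for other values of $\chi$.

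Much less is known about the size $L_n$ of the last level. For the binary search tree, \citet{Rob} conjectured that $\E[L_n]$ is bounded, and a direct proof was given by \citet{Drm04}. \citet{Roberts} considered the almost sure behaviour of the number $F_n=2L_n$ of external nodes of maximal depth, which he called the \emph{fringe}. He proved that
\[
 \limsup_{n\to\infty}F_n=\infty\quad\text{a.s.,}
\]
and left the asymptotics of $F_n$ open. We are not aware of any later result on its rate of growth, or on the tail of $L_n$, for any value of $\chi$. The tail was recently found by \citet{BGN} for a different model, the uniform plane binary tree, whose height is of order $\sqrt n$. There, the limiting probability of having $2k$ deepest leaves is equivalent to $4^{1-k}$.

The aim of this article is to determine both the exponential rate of the tail of $L_n$ and its almost sure growth, for all $\chi$. They are governed by the same constant $\rho$, which we define first. We then state the two results and give an informal explanation for them.

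\subsection{The constant $\rho$}

The map $s\mapsto s\log s-s$ increases from $-1$ to $\infty$ on $[1,\infty)$. There is therefore a unique $\theta>1+\chi$ such that
\begin{equation}\label{eqn:theta}
 (\theta-\chi)\log(\theta-\chi)=\theta.
\end{equation}
We set $\Phi(a)=(1+\chi a)^{-1/\chi}$, with $\Phi(a)=\e^{-a}$ if $\chi=0$, and $\Phi(a)=\infty$ if $\chi>0$ and $a\leq-1/\chi$. For $z\geq1$ and $t\geq0$, we define recursively
\begin{equation}\label{eqn:recursion}
 w_0(t,z)=z\e^{-t},\qquad w_{h+1}(t,z)=\e^{-t}\,\Phi\Big(-\int_0^t\e^{-\chi s}w_h(s,z)\,\dd s\Big)\in(0,\infty],
\end{equation}
and we put
\begin{equation}\label{eqn:zh}
 z_h=\sup\Big\{z\geq1:\int_0^\infty\theta\e^{-\theta t}w_h(t,z)\,\dd t\leq1\Big\}.
\end{equation}
When $\chi<0$, the integral in \eqref{eqn:zh} is a polynomial in $z$ with non-negative coefficients, and $z_h$ is the unique positive point at which it equals $1$.

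\begin{theorem}\label{thm:rho}
The sequence $(z_h,h\geq0)$ is non-increasing, $z_0=1+1/\theta$, and
\[
 \rho:=\lim_{h\to\infty}z_h>1.
\]
More precisely, $\rho\geq\frac{\lambda+2}{\lambda+1}$ for every $\lambda\geq\theta$ such that $\lambda>2\chi$ and
\begin{equation}\label{eqn:lambda}
 (\lambda-\chi)\,\beta^{1+2\chi}\Big(\beta+\frac{1+\chi}{2}\Big)\leq\Big(\frac\lambda2-\chi\Big)^2,\qquad\text{where }\beta=\Phi(-1/\lambda).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:numbers}
For the binary search tree, $\gamma=2\theta+1=4.31107\ldots$ is the usual height constant. We have $w_1(t,z)=\e^{-t}(1+z(1-\e^{-t/2}))^2$, so $z_1$ solves $z+\frac{z^2}{\gamma+3}=\frac{\gamma+2}{\gamma-1}$. Moreover, \eqref{eqn:lambda} holds with $\lambda=5$. Hence $7/6\leq\rho<1.57$. For the random recursive tree, $\theta=\e$ and \eqref{eqn:lambda} holds with $\lambda=8$, hence $10/9\leq\rho\leq1+1/\e$.
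\end{remark}

\subsection{Tail of the size of the last level}

Our second result gives an upper bound which is uniform in $n$, and a lower bound with the same exponential rate.

\begin{theorem}\label{thm:tail}
There exists $C>0$ such that
\[
 \P(L_n\geq k)\leq Ck^3\rho^{-k}\quad\text{for all }n,k\geq1.
\]
Conversely, for each $z>\rho$, we have $\liminf_{n\to\infty}\P(L_n\geq k)\geq z^{-k}$ for all $k$ large enough.
\end{theorem}

Thus $\E[z^{L_n}]$ is bounded if $1\leq z<\rho$, and tends to infinity if $z>\rho$. In particular, the boundedness conjectured by Robson holds for all moments of $L_n$ and for all $\chi$.

\begin{remark}
We do not determine the subexponential factor in the tail, nor the speed at which $z_h$ converges to $\rho$.
\end{remark}

\subsection{Almost sure growth of the last level}

We have $L_n=1$ each time the height increases, so $\liminf L_n=1$. The upper envelope is as follows.

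\begin{theorem}\label{thm:as}
Almost surely,
\[
 \limsup_{n\to\infty}\frac{L_n}{\log\log n}=\lim_{n\to\infty}\frac{\max_{m\leq n}L_m}{\log\log n}=\frac{1}{\log\rho}.
\]
\end{theorem}

For the fringe of the binary search tree, we obtain $\limsup F_n/\log\log n=2/\log\rho$ a.s. By Remark~\ref{rem:numbers}, this constant lies between $4.4$ and $13$.

\begin{remark}
As $L_{n+1}\leq L_n+1$, the set of limit points of $L_n/\log\log n$ is almost surely the whole interval $[0,1/\log\rho]$.
\end{remark}

\subsection{Heuristic picture}

Up to step $n$, a number of order $\log n$ of levels have been the last one in turn. If each of them has a chance close to $\rho^{-k}$ of collecting $k$ vertices before the next level is opened, the record should be close to $\log\log n/\log\rho$.

To find $\rho$, we let the tree grow in continuous time. Then $w_h(t,z)$ is the generating function of the size of level $h$ at time $t$, on the event that level $h+1$ is empty, and \eqref{eqn:recursion} is an equation of Fisher--KPP type for $1-w_h$. Such equations were used by \citet{BD11} to study the tip of a branching random walk. For $z>1$, the function $1-w_h$ is negative ahead of the front, and the non-linearity amplifies negative values. If $z$ is close to $1$, the front keeps this negative part far ahead, where it is harmless. If $z$ is large, the negative part takes over and $w_h$ blows up. The sign of the Laplace transform of $1-w_h$ at the critical exponent $\theta$ decides between these two cases.

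Laplace transforms in the space variable were used to locate Fisher--KPP fronts by \citet{BD15} and \citet{BBD}. We combine them with a count of sign changes. This last idea goes back to \citet{KPP}, and was applied to heights of trees by \citet{Drm03,Drm09}.

\subsection{Organisation of the paper}

Section~\ref{sec:gf} relates $w_h$ to the tree and collects its main properties. In Section~\ref{sec:proofs}, we treat the regimes $z\leq\rho$ and $z>\rho$ in turn, and deduce the theorems. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $\chi$ and, when a number $z>\rho$ has been fixed, on $z$.

\section{Generating function of the last level}\label{sec:gf}

We use the classical embedding in continuous time (\citealp{AK,Pit}). The root is born at time $0$, and a vertex with $d$ children gives birth at rate $1+\chi d$, independently of the others. Let $(\F_t)$ be the filtration of this process and $\sigma_n$ the birth time of the $n$th vertex. The trees observed at times $\sigma_n$ have the law of $(\T_n)$, and we identify them with it.

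The total rate in a tree of size $n$ is $(1+\chi)n-\chi$, whatever its shape. Hence $(\sigma_n)$ is independent of $(\T_n)$, and its increments are independent exponential variables with these rates. The variances of the increments are summable, so
\begin{equation}\label{eqn:sigma}
 \sigma_n-\frac{\log n}{1+\chi}\quad\text{converges a.s. to a finite limit.}
\end{equation}

We write $S_u$ for the birth time of $u$, and $H(t)$ and $L(t)$ for the height and the size of the last level at time $t$. We also set
\[
 N_h(t)=\#\{u:|u|=h,\ S_u\leq t\},\qquad M_h=\min_{|u|=h}S_u,\qquad K_h=N_h(M_{h+1}).
\]
The variable $K_h$ is the size of level $h$ when level $h+1$ is opened, so that
\begin{equation}\label{eqn:LK}
 L_n\leq K_{H_n}.
\end{equation}
Finally, let $p_h(k,t)=\P(N_h(t)=k,\ N_{h+1}(t)=0)$.

\begin{lemma}\label{lem:gf}
For all $h\geq0$, $s,t\geq0$ and $z\geq1$, we have
\begin{align}
 w_h(t,z)&=\sum_{k\geq0}p_h(k,t)z^k,\label{eqn:gf}\\
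 p_h(k,t+s)&\geq\e^{-s}p_h(k,t)\quad\text{for }k\geq0,\label{eqn:wait}\\
 \P(K_h=k,\ M_{h+1}\in\dd t)&=k\,p_h(k,t)\,\dd t\quad\text{for }k\geq1.\label{eqn:density}
\end{align}
\end{lemma}

\begin{proof}
The birth times $(S_u)$ form a branching random walk, and $M_{h+1}=\min_{|u|=h}(S_u+Y_u)$, where the ages $Y_u$ at first birth are i.i.d.\ standard exponential variables. In other words, $M_{h+1}$ is the minimum of a last progeny modified branching random walk in the sense of \citet{BG}. As in \citet[Section~2]{GM}, we integrate out the $Y_u$ to obtain a multiplicative functional of generation $h$:
\[
 \widetilde w_h(t):=\sum_{k\geq0}p_h(k,t)z^k=\E\Big[\prod_{|u|=h,\ S_u\leq t}z\,\e^{-(t-S_u)}\Big].
\]
In particular, $\widetilde w_0(t)=z\e^{-t}$. The event that the root has exactly $m$ children at time $t$, born at times $s_1<\dots<s_m$, has density
\begin{equation}\label{eqn:children}
 \e^{-t}\prod_{i=1}^m(1+\chi(i-1))\,\e^{-\chi(t-s_i)}.
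\end{equation}
By the branching property,
\[
 \widetilde w_{h+1}(t)=\e^{-t}\sum_{m\geq0}\frac{\prod_{i=1}^{m}(1+\chi(i-1))}{m!}\Big(\int_0^t\e^{-\chi s}\widetilde w_h(s)\,\dd s\Big)^m.
\]
This is \eqref{eqn:recursion} by the binomial series, which proves \eqref{eqn:gf}.

With probability $\e^{-s}$, the root has no child before time $s$, and the process then starts afresh. This gives \eqref{eqn:wait}. Finally, as long as level $h+1$ is empty, each vertex of level $h$ gives birth at rate $1$. This gives \eqref{eqn:density}.
\end{proof}

Let us fix $z\geq1$ and write $f_h=1-w_h(\cdot,z)$, which takes values in $[-\infty,1)$. For a function $f$ bounded from above and $\lambda>\max(\chi,0)$, we set
\[
 If(t)=\int_0^t\e^{\chi(t-s)}f(s)\,\dd s\qquad\text{and}\qquad\hat f(\lambda)=\int_0^\infty\e^{-\lambda t}f(t)\,\dd t,
\]
the value $-\infty$ being allowed. With this notation, \eqref{eqn:recursion} reads
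\begin{equation}\label{eqn:kpp}
 f_0(t)=1-z\e^{-t},\qquad f_{h+1}=1-\Phi(If_h).
\end{equation}
By \eqref{eqn:gf} and monotone convergence, the supremum in \eqref{eqn:zh} is attained. Therefore
\begin{equation}\label{eqn:criterion}
 z\leq z_h\iff\hat f_h(\theta)\geq0.
\end{equation}

The values of $If_h$ lie in the half-line $\{a:1+\chi a>0\}$ when $\chi<0$. On this half-line, and wherever $\Phi$ is finite when $\chi\geq0$, we have
\begin{equation}\label{eqn:Phi}
 \Phi(0)=1,\qquad\Phi'=-\Phi^{1+\chi},\qquad\Phi''=(1+\chi)\Phi^{1+2\chi}.
\end{equation}
Note that $1+\chi\geq1/2$ and $1+2\chi\geq0$. In particular $\Phi(a)\geq1-a$. As the Laplace transform of $If_h$ is $\hat f_h(\lambda)/(\lambda-\chi)$, we obtain
\begin{equation}\label{eqn:linear}
 f_{h+1}\leq If_h\qquad\text{and}\qquad\hat f_{h+1}(\lambda)\leq\frac{\hat f_h(\lambda)}{\lambda-\chi}.
\end{equation}

The next lemma is the main tool of the article. It turns the sign of one Laplace transform into a bound on $w_{h+1}$ which is uniform in $t$.

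\begin{lemma}\label{lem:sign}
Let $z\geq1$ and $h\geq0$.
\begin{enumerate}
\item There exists $\tau_h\in[0,\infty]$ such that $f_h\leq0$ on $[0,\tau_h)$ and $f_h\geq0$ on $(\tau_h,\infty)$.
\item If $\hat f_h(\lambda)\geq0$ for some $\lambda\geq\theta$, then $\hat f_h(\theta)\geq0$ and $If_h(t)\geq-1/\lambda$ for all $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds for $h=0$ with $\tau_0=\log z$. Assume that it holds for $h$. The map $t\mapsto\int_0^t\e^{-\chi s}f_h(s)\,\dd s$ starts from $0$, is non-increasing up to $\tau_h$ and non-decreasing afterwards. It is therefore first non-positive, then non-negative. By \eqref{eqn:kpp}, it has the sign of $f_{h+1}$, which completes the induction.

Assume now that $\hat f_h(\lambda)\geq0$. If $\tau_h=\infty$, then $f_h=0$ almost everywhere and there is nothing to prove. Otherwise, the first statement gives $\e^{(\lambda-\theta)s}f_h(s)\geq\e^{(\lambda-\theta)\tau_h}f_h(s)$ for all $s$. Hence $\hat f_h(\theta)\geq\e^{(\lambda-\theta)\tau_h}\hat f_h(\lambda)\geq0$.

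Next, fix $t$ and let $g(s)=\e^{-(\lambda-\chi)(t-s)}$. On $[0,t]$, this function is increasing with values in $(0,1]$, so $g(s)f_h(s)\geq g(\tau_h\wedge t)f_h(s)$. It follows that
\[
 If_h(t)=\int_0^tg(s)\e^{\lambda(t-s)}f_h(s)\,\dd s\geq g(\tau_h\wedge t)\int_0^t\e^{\lambda(t-s)}f_h(s)\,\dd s.
\]
The last integral equals $\e^{\lambda t}\hat f_h(\lambda)-\int_t^\infty\e^{\lambda(t-s)}f_h(s)\,\dd s$. It is at least $-1/\lambda$, since $f_h\leq1$.
\end{proof}

We also need the exponential tightness of $M_h$. Bounds of this type are classical, and we include a short proof which covers all values of $\chi$.

\begin{lemma}\label{lem:tight}
There is a non-decreasing sequence $(m_h,h\geq0)$ with $m_0=0$ such that
\[
 \P(|M_h-m_h|>s)\leq3\e^{-s/2}\quad\text{for all }h\geq0\text{ and }s\geq0.
\]
\end{lemma}

\begin{proof}
As $M_0=0$, we may assume that $h\geq1$. Let $W_h(t)=\P(M_h>t)=w_{h-1}(t,1)$, and $W_0=0$. Differentiating \eqref{eqn:recursion} and using that $W_{h-1}\leq W_h$, we get
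\[
 W_h'=-W_h+W_{h-1}W_h^{1+\chi}\leq-W_h\big(1-W_h^{1+\chi}\big).
\]
Thus $G=W_h^{1+\chi}$ satisfies $\big(\log\frac{G}{1-G}\big)'\leq-(1+\chi)$ on $(0,\infty)$. We define $m_h$ by $G(m_h)=1/2$, which gives a non-decreasing sequence. Then $G(m_h+s)\leq\e^{-(1+\chi)s}$, that is $W_h(m_h+s)\leq\e^{-s}$. Similarly, $1-G(m_h-s)\leq\e^{-s/2}$ for $s<m_h$. We conclude by observing that $1-W_h\leq1-G^2\leq2(1-G)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first show that $\rho>1$ and that $w_h(\cdot,\rho)$ is uniformly bounded, which yields the upper bounds. We then show that $w_h(\cdot,z)$ blows up in bounded time for $z>\rho$, and use this to build trees with a large last level. The last subsection gives the lower bounds.

\subsection{Up to the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
By \eqref{eqn:linear}, $\hat f_{h+1}(\theta)\geq0$ implies $\hat f_h(\theta)\geq0$. Hence $z_{h+1}\leq z_h$ by \eqref{eqn:criterion}. The value of $z_0$ follows from $\hat f_0(\theta)=\frac1\theta-\frac{z}{\theta+1}$. As $\lambda\to\infty$, we have $\beta\to1$, so \eqref{eqn:lambda} holds for large $\lambda$. It is therefore enough to prove the last statement.

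Let $\lambda$ be as in that statement, take $z=\frac{\lambda+2}{\lambda+1}$, and write $\|f\|^2=\int_0^\infty\e^{-\lambda t}f(t)^2\,\dd t$. We prove by induction that
\begin{equation}\label{eqn:invariant}
 \|f_h\|^2\leq\hat f_h(\lambda)\quad\text{for all }h\geq0.
\end{equation}
For $h=0$, both sides are equal to $\lambda^{-1}(\lambda+1)^{-2}$.

Assume that \eqref{eqn:invariant} holds for $h$, and set $a=If_h$. Lemma~\ref{lem:sign} gives $a\geq-1/\lambda$, so $0<\Phi\leq\beta$ between $0$ and $a(t)$. By \eqref{eqn:Phi} and Taylor's formula,
\[
 |f_{h+1}|\leq\beta^{1+\chi}|a|\qquad\text{and}\qquad f_{h+1}\geq a-\frac{1+\chi}{2}\beta^{1+2\chi}a^2.
\]
Translating a function to the right by $s$ multiplies its norm by $\e^{-\lambda s/2}$. Minkowski's inequality thus gives $\|a\|\leq\|f_h\|/(\lambda/2-\chi)$. As a result,
\[
 \hat f_{h+1}(\lambda)-\|f_{h+1}\|^2\geq\frac{\hat f_h(\lambda)}{\lambda-\chi}-\beta^{1+2\chi}\Big(\beta+\frac{1+\chi}{2}\Big)\frac{\|f_h\|^2}{(\lambda/2-\chi)^2}.
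\]
The right-hand side is non-negative by \eqref{eqn:lambda} and the induction hypothesis, which proves \eqref{eqn:invariant}.

In particular $\hat f_h(\lambda)\geq0$, hence $\hat f_h(\theta)\geq0$ by Lemma~\ref{lem:sign}. We conclude that $z\leq z_h$ for all $h$.
\end{proof}

\begin{lemma}\label{lem:K}
For all $h\geq0$ and $k\geq1$, we have $\P(K_h\geq k)\leq Ck^2\rho^{-k}$.
\end{lemma}

\begin{proof}
Take $z=\rho$, so that $\hat f_h(\theta)\geq0$ for all $h$. By Lemma~\ref{lem:sign} and \eqref{eqn:kpp}, we have $w_{h+1}(t,\rho)\leq b:=\Phi(-1/\theta)$, which is finite since $\theta>\chi$. Moreover, $w_0(t,\rho)\leq1+1/\theta\leq b$. By \eqref{eqn:gf}, it follows that
\[
 p_h(k,t)\leq b\rho^{-k}\quad\text{for all }h,k,t.
\]
Using \eqref{eqn:density} when $|M_{h+1}-m_{h+1}|\leq s$ and Lemma~\ref{lem:tight} otherwise, we get
\[
 \P(K_h=k)\leq2skb\rho^{-k}+3\e^{-s/2}.
\]
We choose $s=2k\log\rho$, and sum over $k$ using that $\rho>1$.
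\end{proof}

The following estimates on the height allow us to pass from a fixed level to a fixed time, or to a fixed size.

\begin{lemma}\label{lem:height}
We have $H_n=O(\log n)$ a.s., and there are integers $(\ell_n)$ such that
\begin{equation}\label{eqn:Hn}
 \P(|H_n-\ell_n|>j)\leq C\e^{-cj}\quad\text{for all }n\geq1\text{ and }j\geq0.
\end{equation}
Moreover, for each $T>0$, there exists $C_T>0$ such that
\begin{equation}\label{eqn:increment}
 \sup_{t\geq0}\P(H(t+T)>H(t)+j)\leq C_T\e^{-cj}\quad\text{for all }j\geq0,
\end{equation}
and we have
\begin{equation}\label{eqn:incrementSigma}
 \lim_{j\to\infty}\sup_{n\geq1}\P(H(\sigma_n+T)>H_n+j)=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:density}, Jensen's inequality and Lemma~\ref{lem:K},
\[
 \E[M_{h+1}-M_h]=\sum_{k\geq1}\int_0^\infty p_h(k,t)\,\dd t=\E[1/K_h]\geq1/\E[K_h]\geq c.
\]
Lemma~\ref{lem:tight} gives $|\E[M_h]-m_h|\leq6$, so that
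\begin{equation}\label{eqn:spacing}
 m_{h+j}-m_h\geq cj-12\quad\text{for all }h,j\geq0.
\end{equation}
By Lemma~\ref{lem:tight} and the Borel--Cantelli lemma, $\liminf M_h/h>0$ a.s. Since $M_{H_n}\leq\sigma_n$, the first statement follows from \eqref{eqn:sigma}.

Let $h(t)=\max\{h:m_h\leq t\}$. As $\{H(t)\geq h\}=\{M_h\leq t\}$, Lemma~\ref{lem:tight} and \eqref{eqn:spacing} give
\[
 \P(|H(t)-h(t)|>j)\leq C\e^{-cj}\qquad\text{and}\qquad h(t+T)-h(t)\leq C(1+T).
\]
This proves \eqref{eqn:increment}.

Let $t_n$ be a median of $\sigma_n$. Since $\sigma_n$ and $H_n$ are independent, we have
\[
 \P(H_n\geq h)\leq2\P(H(t_n)\geq h)\qquad\text{and}\qquad\P(H_n\leq h)\leq2\P(H(t_n)\leq h).
\]
Hence \eqref{eqn:Hn} holds with $\ell_n=h(t_n)$. Finally, on the event $\{|\sigma_n-t_n|\leq A\}$, we have
\[
 H(\sigma_n+T)-H_n\leq H(t_n+A+T)-H((t_n-A)_+).
\]
The sequence $(\sigma_n-t_n)$ is tight by \eqref{eqn:sigma}, so \eqref{eqn:incrementSigma} follows from \eqref{eqn:increment}.
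\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:tail} and~\ref{thm:as}]
By \eqref{eqn:LK}, \eqref{eqn:Hn} and Lemma~\ref{lem:K}, for every integer $A\geq1$,
\[
 \P(L_n\geq k)\leq C\e^{-cAk}+(2Ak+1)\,Ck^2\rho^{-k}.
\]
Choosing $A$ such that $cA\geq\log\rho$, we obtain the upper bound in Theorem~\ref{thm:tail}.

By Lemma~\ref{lem:K} and the Borel--Cantelli lemma, $\limsup K_h/\log h\leq1/\log\rho$ a.s. Moreover, $\max_{m\leq n}L_m\leq\max_{h\leq H_n}K_h$ and $H_n=O(\log n)$. Therefore
\begin{equation}\label{eqn:upper}
 \limsup_{n\to\infty}\frac{\max_{m\leq n}L_m}{\log\log n}\leq\frac1{\log\rho}\quad\text{a.s.}
\end{equation}
\end{proof}

\subsection{Above the threshold}

\begin{lemma}\label{lem:blowup}
For each $z>\rho$, there exists $T_0<\infty$ such that $\sup_{h\geq0}\sup_{t\leq T_0}w_h(t,z)=\infty$.
\end{lemma}

\begin{proof}
We first prove that $w_h(t,z)$ is unbounded when $t$ is not restricted. By \eqref{eqn:criterion}, there exists $h$ such that $\hat f_h(\theta)<0$. When $\lambda$ decreases, the Laplace transform of the negative part of $f_h$ increases, while that of the positive part varies continuously. We can thus find $\lambda\in(1+\chi,\theta)$ with $\hat f_h(\lambda)<0$. Set $\mu=\lambda-\chi$. Since $1<\mu<\theta-\chi$, the definition \eqref{eqn:theta} of $\theta$ implies that $\mu\log\mu<\lambda$.

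Iterating \eqref{eqn:linear} and evaluating at $t=j/\mu$, we get
\[
 f_{h+j+1}(t)\leq I^{j+1}f_h(t)=\frac{\e^{\chi t}t^j}{j!}\int_0^\infty\e^{-\chi s}\Big(1-\frac{\mu s}{j}\Big)_+^jf_h(s)\,\dd s.
\]
As $j\to\infty$, the integral tends to $\hat f_h(\lambda)<0$, by monotone convergence applied to the positive and negative parts of $f_h$. By Stirling's formula, the factor in front of it is $\exp(j(\lambda/\mu-\log\mu)+o(j))$, which tends to infinity. Hence there exist $h_0$ and $t_0$ such that $w_{h_0}(t_0,z)\geq1600$.

We now amplify this value in bounded time. Assume that $w_h(t,z)\geq R\geq2\e$, and let $\delta\in(0,1]$. By \eqref{eqn:wait}, we have $w_h\geq R/\e\geq2$ on $[t,t+1]$, hence $f_h\leq-R/(2\e)$ on this interval. Lemma~\ref{lem:sign} then shows that $f_h\leq0$ on $[0,t]$. As $\chi\geq-1/2$, we deduce that
\[
 If_h(t+\delta)\leq-\frac{\delta R}{2\e^{3/2}}.
\]
By \eqref{eqn:Phi}, $\Phi(-a)\geq a^2/4$ for $a\geq0$. Consequently,
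\[
 w_{h+1}(t+\delta,z)\geq\frac{\delta^2R^2}{16\e^3}\geq\frac{\delta^2R^2}{400}.
\]
Applying this bound with $\delta=1,\frac12,\frac14,\ldots$, we obtain by induction
\[
 w_{h_0+i}(t_0+2-2^{1-i},z)\geq1600\cdot4^i\quad\text{for all }i\geq0.
\]
The lemma follows with $T_0=t_0+2$.
\end{proof}

The next lemma shows that a last level of size $k$ can be created at the optimal cost, in a time that does not depend on $k$, and at a depth that tends to infinity with $k$.

\begin{lemma}\label{lem:burst}
For each $z>\rho$, there exist $T\geq1$ and integers $J_k\geq\log_2k-C$ such that, for all $k$ large enough,
\[
 \P(H(T)=J_k,\ L(T)\geq k)\geq z^{-k}.
\]
\end{lemma}

\begin{proof}
Let $\rho<x<y<z$, and let $T_0$ be given by Lemma~\ref{lem:blowup} applied to $x$. We set
\[
 T=T_0+1,\qquad\alpha=\tfrac14\e^{-(1+2\chi_+)T},\qquad R=256/\alpha^2.
\]
If we had $p_j(\ell,t)\leq R\e^Ty^{-\ell}$ for all $j,\ell$ and $t\leq T_0$, then $w_j(t,x)$ would be bounded by $R\e^T/(1-x/y)$ for $t\leq T_0$, a contradiction. Using \eqref{eqn:wait}, we can therefore fix $j$ and $\ell$ such that
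\begin{equation}\label{eqn:block}
 p_j(\ell,t)\geq Ry^{-\ell}\quad\text{for all }t\in[T_0,T].
\end{equation}
As $R>1$, we have $\ell\geq1$.

Let $k>\ell$, $m=\lceil k/\ell\rceil$ and $i=\lceil\log_2m\rceil$. We shall place $m$ copies of the event in \eqref{eqn:block} at depth $i$. For $0\leq g\leq i$, set $\delta_g=2^{g-i}$ and $n_g=\lceil m\delta_g\rceil$. Then $n_0=1$, $n_i=m$ and $n_g\leq2m\delta_g$. Moreover, $n_g\leq n_{g+1}\leq2n_g$ for $g<i$. We can thus fix a plane tree of height $i$ with $n_g$ vertices at depth $g$, in which each vertex of depth $g<i$ has one or two children.

Consider the event that the first $i$ levels of the process at time $T$ form this tree, children being ordered by age, and that all vertices of depth $g+1$ are born in $(\delta_g,2\delta_g]$ for each $g<i$. By \eqref{eqn:children}, a vertex of depth $g<i$ born no later than $\delta_g$ reproduces as prescribed with probability at least $\alpha\delta_g^2$. We have $\sum_{g<i}n_g\leq2m$ and $\sum_{g<i}(i-g)n_g\leq4m$. The probability of our event is therefore at least
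\[
 \prod_{g<i}(\alpha\delta_g^2)^{n_g}\geq\alpha^{2m}4^{-4m}=R^{-m}.
\]

On this event, the $m$ vertices of depth $i$ have ages in $[T_0,T]$ at time $T$, and their subtrees evolve independently. By \eqref{eqn:block}, with conditional probability at least $(Ry^{-\ell})^m$, each of these subtrees has height $j$ and a last level of size $\ell$ at time $T$. With $J_k=i+j\geq\log_2(k/\ell)$, we obtain
\[
 \P(H(T)=J_k,\ L(T)\geq k)\geq y^{-\ell m}\geq y^{-k-\ell},
\]
which is larger than $z^{-k}$ for large $k$.
\end{proof}

\subsection{Lower bounds}

We fix $z>\rho$, take $T$ and $J_k$ as in Lemma~\ref{lem:burst}, and let $k$ be large. For a finite stopping time $s$, let $v$ be the youngest vertex of depth $H(s)$ at time $s$. It has no child at that time. We introduce the events
\begin{align*}
 E_s&=\{\text{at time $s+T$, the subtree of $v$ has height $J_k$ and a last level of size at least $k$}\},\\
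 E'_s&=\{\text{at time $s+T+1$, all vertices outside this subtree have depth at most $H(s)+J_k$}\}.
\end{align*}
Given $\F_s$, the subtree of $v$ is a copy of the whole process, independent of the rest of the tree. Hence $E_s$ and $E'_s$ are conditionally independent, and
\begin{equation}\label{eqn:graft}
 \P(E_s\mid\F_s)\geq z^{-k},\qquad\P(E'_s\mid\F_s)\geq1-q(s),
\end{equation}
where $q(s)=\P(H(s+T+1)>H(s)+J_k\mid\F_s)$. On $E_s\cap E'_s$, we have $L(s+T)\geq k$.

\begin{proof}[End of the proof of Theorem~\ref{thm:tail}]
Let $m=\lfloor n\e^{-(1+\chi)T}\rfloor$ and $s=\sigma_m$. By \eqref{eqn:sigma}, $\sigma_n-\sigma_m\to T$ a.s.\ as $n\to\infty$. For $\delta\in(0,1)$, let $E_{s,\delta}$ be the event that $E_s$ holds and that no birth occurs in the subtree of $v$ during $[s+T-\delta,s+T+\delta]$. Its conditional probability given $\F_s$ is a constant $\pi_\delta$, which does not depend on $n$, and $\lim_{\delta\downarrow0}\pi_\delta\geq z^{-k}$.

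On the event $E_{s,\delta}\cap E'_s\cap\{|\sigma_n-\sigma_m-T|<\delta\}$, we have $L_n\geq k$. Since $J_k\to\infty$, \eqref{eqn:incrementSigma} shows that $\sup_m\E[q(\sigma_m)]\leq1/2$ for all large $k$. For such $k$,
\[
 \P(L_n\geq k)\geq\frac{\pi_\delta}{2}-\P(|\sigma_n-\sigma_m-T|\geq\delta).
\]
Letting $n\to\infty$ and then $\delta\downarrow0$, we get $\liminf_n\P(L_n\geq k)\geq z^{-k}/2$. As $z>\rho$ is arbitrary, the factor $1/2$ can be removed.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:as}]
Let $r_k=\lceil kz^k\rceil$. For $0\leq i<r_k$, we set
\[
 D_i=\{L((i+1)T)\geq k\}\qquad\text{and}\qquad Q_i=\P(D_i\mid\F_{iT}).
\]
By \eqref{eqn:graft}, $Q_i\geq z^{-k}(1-q(iT))$. Using Markov's inequality and \eqref{eqn:increment}, we obtain
\[
 \P\Big(\sum_{i<r_k}Q_i<\frac k2\Big)\leq\P\Big(\sum_{i<r_k}q(iT)>\frac{r_k}2\Big)\leq2\sup_{i\geq0}\E[q(iT)]\leq C\e^{-cJ_k}\leq Ck^{-c}.
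\]
Since $(1-Q_i)\e^{Q_i}\leq1$, the process $j\mapsto\prod_{i<j}\mathbf 1_{D_i^c}\,\e^{Q_i}$ is a supermartingale for the filtration $(\F_{jT})$, starting from $1$. The probability that no $D_i$ occurs while $\sum_{i<r_k}Q_i\geq k/2$ is thus at most $\e^{-k/2}$. Altogether,
\[
 \P\Big(\max_{t\leq r_kT}L(t)<k\Big)\leq\e^{-k/2}+Ck^{-c}.
\]

These probabilities are summable along $k_j=j^A$, for a large enough integer $A$. We have $k_{j+1}/k_j\to1$ and $\log(r_kT)\sim k\log z$. The Borel--Cantelli lemma and the monotonicity of the running maximum then give
\[
 \liminf_{t\to\infty}\frac{\max_{s\leq t}L(s)}{\log t}\geq\frac1{\log z}\quad\text{a.s.}
\]
We evaluate this at $t=\sigma_n$, where $\log\sigma_n\sim\log\log n$ by \eqref{eqn:sigma}, and let $z\downarrow\rho$. Together with \eqref{eqn:upper}, this shows that
\[
 \lim_{n\to\infty}\frac{\max_{m\leq n}L_m}{\log\log n}=\frac1{\log\rho}\quad\text{a.s.}
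\]
Finally, $L_n\leq\max_{m\leq n}L_m$, with equality for infinitely many $n$ since the running maximum tends to infinity. Hence $\limsup L_n/\log\log n$ has the same value.
\end{proof}

\end{document}
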